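\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Li--Haldane counting for Jack states]{Clustering of Jack polynomials and the Li--Haldane counting of entanglement spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Haldane conjectured that the levels in the orbital entanglement spectrum of a model fractional quantum Hall state are counted by its edge modes. We prove this for all bosonic and fermionic Jack states, with parameter $\alpha=-(k+1)/(r-1)$, in an explicit range of angular momenta that grows linearly with the size of the system. These include the Laughlin, Moore--Read, Read--Rezayi and Gaffnian states. For the particle cut we prove that the quasihole bound on the rank is attained in a similar range, and at all angular momenta once the system is large compared with the subsystem. For the bosonic Read--Rezayi states we determine the rank of every block of every orbital cut at finite size. The main step shows that clustering makes the slices of a Jack state stable under operators from the rational Cherednik algebra.
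\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper uses the Cherednik algebra symmetry behind the clustering of Jack polynomials to compute ranks of reduced density matrices of fractional quantum Hall states. Li and Haldane~\cite{LH} observed numerically that if the orbitals are cut into two intervals, then these ranks, sorted by angular momentum, begin with the numbers that count the edge modes of the state. Their conjecture that this persists in the thermodynamic limit has become a standard way of recognizing a topological phase. An upper bound on the ranks follows from clustering. The difficulty is the lower bound, which says that certain large matrices of coefficients have no accidental degeneracy.

Fix integers $k\ge1$ and $r\ge2$ with $k+1$ and $r-1$ coprime, and let $P_\lambda$ be the monic Jack polynomial with parameter $\alpha=-(k+1)/(r-1)$. A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ is \emph{admissible} if $\lambda_i-\lambda_{i+k}\ge r$ for $1\le i\le n-k$. The smallest one is $\lambda^n$, with parts $\lambda^n_i=r\lfloor (n-i)/k\rfloor$. We call $|\lambda|-|\lambda^n|$ the \emph{level} of $\lambda$, and write $a_n(L)$ for the number of admissible partitions of level $L$. For $n\ge kL$ this number depends only on $L$ and on $n$ modulo $k$; it is the edge mode count of the state. For example, if $k=r=2$, it begins $1,1,3,5,10$ for even $n$ and $1,2,4$ for odd $n$.

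Let $\Psi_N=P_{\lambda^N}(z_1,\dots,z_N)$ and $\Delta=\prod_{i<j}(z_i-z_j)$. For $N=kM$, the \emph{Jack states}~\cite{BH,BR} are
\[
\Phi=\Delta^m\Psi_N,\qquad m=0\ \text{(bosons)}\quad\text{or}\quad m=1\ \text{(fermions)}.
\]
The case $k=1$ gives all Laughlin states, $r=2$ gives the Read--Rezayi states (Moore--Read if $k=2$), and $(k,r)=(2,3)$ gives the Gaffnian. The exponents of the leading monomial of $\Phi$, in increasing order, are
\[
\rho_i=r\lfloor (i-1)/k\rfloor+m(i-1),\qquad 1\le i\le N.
\]
Fix $0<n<N$, split the variables into $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_{N-n})$, and let $\Phi[\mu,\nu]$ be the coefficient of $x^\mu y^\nu$ in $\Phi$. We study two matrices:
\begin{itemize}
\item $\bP_{n,L}$ has the entries $\Phi[\mu,\nu]$ with $|\mu|=\rho_1+\dots+\rho_n+L$;
\item $\bO_{n,L,l}$ is the submatrix of $\bP_{n,L}$ in which $\mu_i<l\le\nu_j$ for all $i,j$.
\end{itemize}
The rank of $\bP_{n,L}$ is the number of levels of the \emph{particle} entanglement spectrum at the given angular momentum. The rank of $\bO_{n,L,l}$ is the number of levels in the $n$-particle sector of the \emph{orbital} entanglement spectrum, for the cut between orbitals $l-1$ and $l$. Normalizing the orbitals only rescales rows and columns, so the ranks are the same on the plane, the sphere and the cylinder.

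Write $t_+=\max(t,0)$, and measure the distance of the cut from the leading monomial by
\[
\omega=\sum_{i\le n}(\rho_i-l+1)_+ +\sum_{i>n}(l-\rho_i)_+ .
\]
Thus $\omega=0$ exactly when $\rho_n<l\le\rho_{n+1}$. Our main result is the Li--Haldane counting.

\begin{theorem}
\label{thm:orbital}
For every bosonic or fermionic Jack state, and every $L\ge0$ such that
\[
L+3\omega+1\le \frac{\min(n,N-n)}{k},
\]
we have $\rank\bO_{n,L,l}=a_n(L)$.
\end{theorem}

For $\omega=0$ this range cannot be enlarged in general; see Remark~\ref{rmk:formula}. The theorem is deduced from a statement about the particle cut. Here the rank is at most the number of quasihole states, that is, of admissible partitions of level $L$ with $\lambda_1\le r(M-1)+m(N-n)$. Sterdyniak, Regnault and Bernevig~\cite{SRB} conjectured that this bound is attained whenever $n\le N/2$.

\begin{theorem}
\label{thm:particle}
Consider any bosonic or fermionic Jack state.
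\begin{itemize}
\item[(a)] If $0\le L\le (N-n)/k$, then $\rank\bP_{n,L}=a_n(L)$.
\item[(b)] For fixed $k,r,n$ and all sufficiently large $N$, the quasihole bound is attained for all $L$ simultaneously.
\end{itemize}
\end{theorem}

Beyond the range of Theorem~\ref{thm:orbital}, the orbital ranks feel the size of the system. Hermanns, Chandran, Regnault and Bernevig~\cite{HCRB} conjectured that for Laughlin states they count particles in a finite box. We determine them for all bosonic Read--Rezayi states. Let $I_{n,L}$ be the span of the admissible $P_\lambda(x_1,\dots,x_n)$ of level $L$, and let $\tau_l$ be the linear map that deletes every monomial having an exponent $\ge l$.

\begin{theorem}
\label{thm:exact}
Let $r=2$, $m=0$ and $1\le l\le M-1$. Then $\rank\bO_{n,L,l}=\dim\tau_l(I_{n,L})$ for all $n$ and $L$.
\end{theorem}

There are $2M-1$ orbitals, so the reflection of the sphere reduces every other cut to this case. The right side is independent of $N$ and is a coefficient of a known $q$-multinomial sum, which is a Gaussian binomial when $k=1$ (Remark~\ref{rmk:formula}).

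The closest earlier work is by Chandran, Hermanns, Regnault and Bernevig~\cite{CHRB}. They used clustering relations to match the orbital and particle counts at small level, for the bosonic Read--Rezayi states and some others, leaving open whether the particle count attains its bound. Section~\ref{sec:orbital} is a version of their reduction that is valid for all Jack states. Dubail, Read and Rezayi~\cite{DRR} gave a conformal field theory argument for the limiting particle count of states that are conformal blocks, and Qi, Katsura and Ludwig~\cite{QKL} gave a general physical argument for the correspondence with the edge. For Laughlin states, Garjani, Estienne and Ardonne~\cite{GEA} turned the conjecture of~\cite{SRB} into a question about polynomials vanishing on several clusters. That question is answered by the work of Raicu, Sam, Weyman and Yang~\cite{RSWY} on powers of binary forms, so we do not claim Theorem~\ref{thm:particle} as new when $k=1$. To our knowledge, for $k\ge2$ the lower bounds had not been proved in an explicit range, and for $k\geq 2$, $r\ge3$ they had not been proved even in the limit.

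Our method comes from the work of Berkesch Zamaere, Griffeth and Sam~\cite{BGS}. They explain the clustering of admissible Jack polynomials, which were introduced in~\cite{FJMM}, by placing them in the smallest nonzero submodule of the polynomial representation of the rational Cherednik algebra. We run this connection in the opposite direction. The coefficients of $\Psi_N(x,y)$ with respect to $y$ generate an ideal, and clustering forces this ideal to be stable, in a range of degrees, under the Calogero--Sutherland operator. Irreducibility then leaves no room for it to be too small. The computation in Proposition~\ref{prop:transfer} imitates the way the stress tensor appears when $k$ electrons fuse in conformal field theory (compare~\cite{DRR,EBS}), but we do not assume that $\Phi$ is a conformal block.

Our results concern the number of levels and say nothing about their values or about Coulomb ground states. The conjecture of~\cite{SRB} for all $L$ and all $n\le N/2$ remains open when $k\ge2$, and the threshold in Theorem~\ref{thm:particle}(b) is not explicit.

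\subsection*{Outline.}
Section~\ref{sec:jack} collects what we need about admissible Jack polynomials. We prove Theorem~\ref{thm:particle} in Section~\ref{sec:slices}, Theorem~\ref{thm:orbital} in Section~\ref{sec:orbital}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.

\section{Admissible Jack polynomials and the Cherednik algebra}
\label{sec:jack}

\begin{notation}
Put $c=-1/\alpha=(r-1)/(k+1)$. Let $\Lambda_n=\CC[x_1,\dots,x_n]^{S_n}$, and let $\fm$ be its ideal generated by the power sums $p_a$ with $a\ge1$. With $\theta_i=x_i\partial_i$, set
\[
E_a=\sum_i x_i^{a+1}\partial_i\quad(a\ge-1),\qquad
D=\sum_i\theta_i^2-c\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\theta_i-\theta_j).
\]
Let $I_n=\bigoplus_L I_{n,L}$ be the span of the admissible Jack polynomials. A homogeneous element of $\Lambda_n$ has \emph{level} $L$ if its degree is $|\lambda^n|+L$, and a subscript $L$ on a graded subspace denotes its part of level $L$.
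\end{notation}

The operators $p_a$, $E_a$ and $D$ come from the spherical subalgebra of the rational Cherednik algebra $H_c(S_n,\CC^n)$. The stability statement below is thus the symmetric counterpart of the submodule structure used in~\cite{BGS}.

\begin{theorem}[Feigin--Jimbo--Miwa--Mukhin \cite{FJMM}]
\label{thm:FJMM}
For admissible $\lambda$, the coefficients of $P_\lambda$ have no pole at $\alpha$. The space $I_n$ is an ideal of $\Lambda_n$ and is stable under $E_a$ for all $a\ge-1$. If $r=2$, it consists of all symmetric polynomials that vanish when $k+1$ variables coincide.
\end{theorem}

We use the following standard facts~\cite[Chapter VI]{Mac}. The polynomial $P_\lambda$ is unitriangular for dominance order in both the monomial and the Schur bases. It is an eigenvector of $D$ with eigenvalue $\sum_i\lambda_i(\lambda_i-c(n+1-2i))$. Setting $x_n=0$ sends it to $P_\lambda$ in $n-1$ variables if $\lambda_n=0$, and to zero otherwise. Multiplication by $x_1\cdots x_n$ adds a column to $\lambda$, and inverting the variables replaces $\lambda$ by $(-\lambda_n,\dots,-\lambda_1)$.

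\begin{lemma}
\label{lem:cluster}
\begin{itemize}
\item[(a)] If $f\in I_N$, then the coefficients of $f(x,y)$, as a polynomial in $y$, lie in $I_n$.
\item[(b)] Elements of $I_n$ vanish when $k+1$ variables coincide.
\item[(c)] For every $N\ge k$ we have $E_{-1}\Psi_N=0$ and
\begin{equation}
\label{eq:cluster}
\Psi_N(z_1,\dots,z_{N-k},w,\dots,w)=\prod_{j=1}^{N-k}(z_j-w)^r\,\Psi_{N-k}(z_1,\dots,z_{N-k}).
\end{equation}
\item[(d)] If $k$ divides $N$, then $(z_1\cdots z_N)^{\rho_N}\,\Phi(z_1^{-1},\dots,z_N^{-1})=\pm\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Setting $z_N=0$ maps $I_N$ to $I_{N-1}$. The operator $\partial_N$ is the difference of the commuting operators $E_{-1}$ in $N$ and in $N-1$ variables, and the latter commutes with setting $z_N=0$. Hence $(\partial_N^jf)|_{z_N=0}\in I_{N-1}$ for all $j$, and (a) follows by iteration.

Since $I_n$ is stable under $E_{-1}$, it is stable under translation. An admissible $P_\lambda$ vanishes when $k+1$ variables are zero, because $\lambda_{n-k}\ge r$. This proves (b). The element $\Psi_N$ has the least degree in $I_N$, so it is killed by $E_{-1}$. It therefore suffices to check~\eqref{eq:cluster} at $w=0$, where it follows from the facts listed above. Finally, (d) holds because $\lambda^N$ is its own complement in the $N\times\lambda^N_1$ rectangle.
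\end{proof}

Formula~\eqref{eq:cluster} is the simplest instance of the clustering theorem of~\cite{BGS}. The next lemma is the form of irreducibility that we need.

\begin{lemma}
\label{lem:irreducible}
Let $L\ge1$. A $D$-stable subspace of $\Lambda_n$ that contains $p_1I_{n,L-1}$ contains $I_{n,L}$.
\end{lemma}

\begin{proof}
We begin with an arithmetic remark. Let $\kappa$ be admissible, let $i<j$, and put $g=j-i$. If $g'$ is a positive integer with $g'\le g+1$ and $cg'\in\ZZ$, then
\begin{equation}
\label{eq:nonresonant}
\kappa_i-\kappa_j>cg'.
\end{equation}
Indeed, $g'=u(k+1)$ for some $u\ge1$, so $g\ge uk$ and $\kappa_i-\kappa_j\ge ur>u(r-1)=cg'$.

Let $\lambda$ be admissible of level $L$, and let $j$ be the largest index with $\lambda_j>\lambda^n_j$. Removing a box from row $j$ gives an admissible partition $\mu$ of level $L-1$. For generic $c$, the Pieri rule expresses $p_1P_\mu$ as a combination of the $P_\kappa$ with $\kappa$ obtained from $\mu$ by adding one box. By~\cite[VI.6]{Mac}, the coefficient of $P_\lambda$ is
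\[
\psi=\prod_{i<j}\frac{(d_i+1-c(g_i-1))\,(d_i-c(g_i+1))}{(d_i+1-cg_i)\,(d_i-cg_i)},\qquad d_i=\lambda_i-\lambda_j,\quad g_i=j-i.
\]
By~\eqref{eq:nonresonant} for $\lambda$, no factor vanishes at our value of $c$.

Adding a box to row $i$ of $\mu$ gives an eigenvalue $\varepsilon_i$ of $D$ equal to $2(\mu_i+ci)$ plus a constant independent of $i$. By~\eqref{eq:nonresonant} for $\mu$, the $\varepsilon_i$ are distinct at our value of $c$. For generic $c$ we have
\[
\prod_{i\ne j}(D-\varepsilon_i)\,(p_1P_\mu)=\psi\prod_{i\ne j}(\varepsilon_j-\varepsilon_i)\,P_\lambda .
\]
Both sides can be specialized, and the scalar on the right remains nonzero.
\end{proof}

\section{Slices of Jack states}
\label{sec:slices}

\begin{notation}
Fix $n$, and let $N\ge n$ be arbitrary. Put $R(x,y)=\prod_{i,j}(y_j-x_i)$. Let $U^{N,m}\subseteq\Lambda_n$ be the span of the coefficients of $R^m\Psi_N(x,y)$ with respect to $y$. This is a graded subspace, and it is also the span of the \emph{slices} obtained by specializing $y$ to the points of any Zariski dense set. By Lemma~\ref{lem:cluster}(a) it lies in $I_n$. Let $J^N$ be the ideal of $\Lambda_n$ generated by $U^{N,0}$.

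Let $\widehat\Lambda_n$ be the ring of symmetric formal power series. For a graded ideal $J$ of $\Lambda_n$, let $\widehat J\subseteq\widehat\Lambda_n$ be the ideal of series whose homogeneous components all lie in $J$.
\end{notation}

Since $\Phi=\pm\Delta(x)^m\Delta(y)^mR^m\Psi_N$, the columns of $\bP_{n,L}$, viewed as polynomials in $x$, span $\Delta(x)^mU^{N,m}_L$. So we must show that $U^{N,m}_L=I_{n,L}$. We first prove this with $J^N$ in place of $U^{N,m}$.

For $w\ne0$, define an operator on $\widehat\Lambda_n$ by
\[
V(w)=\sum_{i=1}^n\frac{w+x_i}{w-x_i}\,\theta_i=E_0+2\sum_{a\ge1}w^{-a}E_a .
\]
Below, $D$ without a subscript acts on the variables $x$.

\begin{lemma}
\label{lem:ward}
If all coordinates of $y$ are nonzero, then
\begin{equation}
\label{eq:ward}
\Big(D+c\sum_jV(y_j)\Big)\Psi_N(\cdot,y)\in\widehat{J^N}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\Psi_N$ is an eigenvector of the operator $D$ in all $N$ variables, which equals
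\[
D+c\sum_jV(y_j)+D_y-c\sum_j\Big(\sum_i\frac{y_j+x_i}{y_j-x_i}\Big)\,y_j\frac{\partial}{\partial y_j}.
\]
The polynomials $\Psi_N$, $D_y\Psi_N$ and $\partial\Psi_N/\partial y_j$ have all their $y$-coefficients in $U^{N,0}$. Each inner sum in the last term lies in $\widehat\Lambda_n$.
\end{proof}

Comparing~\eqref{eq:ward} for $N$ and for $N-k$ shows that one extra cluster supplies the vector fields $E_a$.

\begin{proposition}
\label{prop:transfer}
If $N\ge n+k$, then $J^{N-k}\subseteq J^N$ and $E_aJ^{N-k}\subseteq J^N$ for all $a\ge1$.
\end{proposition}

\begin{proof}
Take $y=(y',w,\dots,w)$ with $k$ copies of $w$, where all coordinates are nonzero and $w$ differs from the coordinates of $y'$. By~\eqref{eq:cluster}, $\Psi_N(\cdot,y)$ is a nonzero multiple of $G\Psi'$, where
\[
G=\prod_{i=1}^n(1-x_i/w)^r,\qquad \Psi'=\Psi_{N-k}(\cdot,y').
\]
As $G$ is a unit of $\widehat\Lambda_n$, we get $J^{N-k}\subseteq J^N$.

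We have $D(G\Psi')=G\,D\Psi'+2\sum_i\theta_iG\cdot\theta_i\Psi'+(DG)\Psi'$, and
\[
2\sum_i(\theta_iG)\,\theta_i=-rG\,\big(V(w)-E_0\big).
\]
Substitute into~\eqref{eq:ward}, and discard $E_0\Psi'$ and all $\widehat\Lambda_n$-multiples of $\Psi'$, which lie in $\widehat{J^N}$. After dividing by $G$ we obtain
\[
\Big(D+c\sum_jV(y_j')\Big)\Psi'+(ck-r)\,V(w)\Psi'\in\widehat{J^N}.
\]
The first summand lies in $\widehat{J^{N-k}}$, by Lemma~\ref{lem:ward} for $N-k$. Moreover,
\[
ck-r=-\frac{k+r}{k+1}\ne0 .
\]
Thus $V(w)\Psi'\in\widehat{J^N}$ for all but finitely many $w$. Taking homogeneous components and separating powers of $w$, we find that $E_a$ sends each homogeneous component of $\Psi'$ into $J^N$. These components span $U^{N-k,0}$ as $y'$ varies. Since $E_a$ is a derivation, $E_aJ^{N-k}\subseteq J^N$.
\end{proof}

\begin{proposition}
\label{prop:ideal}
If $N-n\ge kL$, then $J^N_L=I_{n,L}$.
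\end{proposition}

\begin{proof}
We induct on $L$. The last $n$ parts of $\lambda^N$ form $\lambda^n$. So the coefficient of $y^{(\lambda^N_1,\dots,\lambda^N_{N-n})}$ in $\Psi_N$ is a nonzero element of level zero, and it spans $I_{n,0}$.

Let $L\ge1$. By induction, $J^{N-k}$ and $J^N$ both agree with $I_n$ in levels less than $L$. Together with Proposition~\ref{prop:transfer}, this gives
\begin{equation}
\label{eq:lower}
(\fm I_n)_L\subseteq J^N_L\qquad\text{and}\qquad E_aI_{n,L-a}\subseteq J^N_L\quad(a\ge1).
\end{equation}
We claim that $J^N_L=U^{N,0}_L+(\fm I_n)_L$ is stable under $D$. Let $\psi_s$ be the component of level $s$ of a slice $\Psi_N(\cdot,y)$, where $y$ has nonzero coordinates. The component of level $L$ of~\eqref{eq:ward} says that
\[
D\psi_L+c(N-n)E_0\psi_L+2c\sum_{a\ge1}\Big(\sum_jy_j^{-a}\Big)E_a\psi_{L-a}\in J^N_L .
\]
By~\eqref{eq:lower}, $D\psi_L\in J^N_L$, and hence $DU^{N,0}_L\subseteq J^N_L$. For $f\in I_{n,L-a}$ we have
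\[
D(p_af)=p_a\,Df+(Dp_a)f+2a\,E_af,
\]
and all three terms lie in $J^N_L$ by~\eqref{eq:lower}. This proves the claim. Since $J^N_L$ contains $p_1I_{n,L-1}$, Lemma~\ref{lem:irreducible} completes the induction.
\end{proof}

To pass from the ideal to the span of the slices, we use clustering once more. Put $s=r+km$, and define $h_a\in\Lambda_n$ by $\sum_ah_at^a=\prod_i(1-tx_i)^s$. By~\eqref{eq:cluster}, the slice of $R^m\Psi_N$ at $(y',w,\dots,w)$ is a scalar multiple of $\prod_i(w-x_i)^s$ times the slice of $R^m\Psi_{N-k}$ at $y'$. The scalar is nonzero for generic $w$. Therefore
\begin{equation}
\label{eq:multiply}
h_a\,U^{N-k,m}\subseteq U^{N,m}\qquad(a\ge0,\ N\ge n+k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:particle}(a)]
We show that $U^{N,m}_L=I_{n,L}$ whenever $N-n\ge kL$, by induction on $L$. If $y$ has nonzero coordinates, then $R(\cdot,y)$ is a unit of $\widehat\Lambda_n$. Hence $U^{N,m}$ generates the ideal $J^N$, and Proposition~\ref{prop:ideal} gives
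\[
I_{n,L}=U^{N,m}_L+(\fm I_n)_L .
\]
This settles the case $L=0$. For $L\ge1$, induction and~\eqref{eq:multiply} give $h_aI_{n,L-a}\subseteq U^{N,m}_L$ for all $a\ge1$. These $h_a$ generate $\fm$, since $h_a$ equals $-sp_a/a$ plus a polynomial in $p_1,\dots,p_{a-1}$. So $(\fm I_n)_L\subseteq U^{N,m}_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:particle}(b)]
Let $S_e\subseteq\Lambda_n$ be the space of polynomials of degree at most $e$ in each variable. Then $S_e=H^0(\PP^n,\mathcal O(e))$, where $\PP^n$ is the space of binary forms of degree $n$ and $\operatorname{Spec}\Lambda_n$ is the chart of monic forms. The Lie algebra of $\mathrm{SL}_2$ acts on $S_e$ by $E_{-1}$, $E_0-ne/2$ and $E_1-ep_1$. By Theorem~\ref{thm:FJMM}, the graded ideal $\bigoplus_e(I_n\cap S_e)$ defines an equivariant ideal sheaf $\mathcal I$.

For $N=kM$, put $e(N)=r(M-1)+m(N-n)$. By triangularity, $I_n\cap S_{e(N)}$ is spanned by the admissible $P_\lambda$ with $\lambda_1\le e(N)$. So we must prove that $U^{N,m}=I_n\cap S_{e(N)}$ for large $N$.

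The polynomial $\Psi_N$, regarded as having degree $r(M-1)$ in each variable, has weight zero and is killed by $E_{-1}$. It is therefore $\mathrm{SL}_2$-invariant, as is $R$. Hence $U^{N,m}$ is a subrepresentation of $I_n\cap S_{e(N)}$. Since $I_n$ is finitely generated, part (a) provides a multiple $N_0$ of $k$ such that $U^{N_0,m}$ generates $I_n$. The cokernel of
\[
U^{N_0,m}\otimes\mathcal O\longrightarrow\mathcal I(e(N_0))
\]
is then supported on a closed invariant set that misses the chart of monic forms. Every orbit meets this chart, so the cokernel is zero.

The sections $h_a\in S_s$ define the map that raises a binary form to its $s$th power. This map is injective and has injective differential, so it is a closed embedding. By Serre vanishing on its target, for $t\gg0$ the products of $U^{N_0,m}$ with monomials of degree $t$ in the $h_a$ span $H^0(\mathcal I(e(N_0)+st))$. These products lie in $U^{N_0+kt,m}$ by~\eqref{eq:multiply}, and $e(N_0)+st=e(N_0+kt)$.
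\end{proof}

\section{The orbital cut}
\label{sec:orbital}

We now show that the truncation $\tau_l$ loses nothing at small level. For $F\in\Delta^mI_n$, write $F[\mu]$ for the coefficient of $x^\mu$; up to sign, it does not depend on the order of the entries of $\mu$. The \emph{overflow} of an exponent vector is
\[
o(\mu)=\sum_i(\mu_i-l+1)_+,
\]
so that $\tau_l$ keeps exactly the monomials with no overflow.

\begin{lemma}
\label{lem:relations}
Let $F\in\Delta^mI_n$.
\begin{itemize}
\item[(a)] If $F[\mu]\ne0$, then any $j$ entries of $\mu$ have sum at least $\rho_1+\dots+\rho_j$.
\item[(b)] If $n>k$, then for every integer $d$ and every $\mu'\in\ZZ_{\ge0}^{n-k-1}$,
\[
\sum_{\nu\in\ZZ_{\ge0}^{k+1},\ |\nu|=d}\Delta(\nu)^m\,F[\nu,\mu']=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the triangularity of $P_\lambda$ in the monomial basis if $m=0$, and in the Schur basis if $m=1$, because every admissible $\lambda$ contains $\lambda^n$. By Lemma~\ref{lem:cluster}(b), $F$ vanishes to order greater than $m\binom{k+1}2$ along $x_1=\dots=x_{k+1}$. So $\Delta(\theta_1,\dots,\theta_{k+1})^mF$ vanishes on this subspace, and (b) lists the coefficients of its restriction.
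\end{proof}

Each cluster at the bottom of a monomial can absorb one unit of overflow.

\begin{lemma}
\label{lem:straighten}
Let $t\ge0$. Suppose that $o(\mu)\le t$, that $\mu$ contains $\rho_1,\dots,\rho_{kt}$ as a submultiset, and that $\rho_{kt}\le l-2$ if $t\geq1$. If $F\in\Delta^mI_n$ and $\tau_lF=0$, then $F[\mu]=0$.
\end{lemma}

\begin{proof}
We induct on $t$. The statement is clear if $o(\mu)=0$, so suppose that $\mu$ has an entry $a\ge l$. Put $b_i=\rho_{k(t-1)+i}$ for $1\le i\le k$, so that $b_i=b_1+m(i-1)\le l-2$. After reordering, $\mu=(b_1,\dots,b_k,a,\mu')$, where $\mu'$ contains $\rho_1,\dots,\rho_{k(t-1)}$.

Apply Lemma~\ref{lem:relations}(b) with $d=b_1+\dots+b_k+a$. The summand is symmetric in $\nu$, so the relation is a sum, with positive multiplicities, over weakly increasing $\nu$. If $m=1$, only strictly increasing $\nu$ contribute. In a nonzero term, Lemma~\ref{lem:relations}(a) applied to the entries $\rho_1,\dots,\rho_{k(t-1)},\nu_1$ gives $\nu_1\ge b_1$. Hence
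\[
\nu=(b_1+\gamma_1,\dots,b_k+\gamma_k,\ a-|\gamma|)\qquad\text{with all }\gamma_i\ge0 .
\]
The term $\gamma=0$ is a nonzero multiple of $F[\mu]$.

Suppose that $\gamma\ne0$. If $a-|\gamma|<l$, then $o(\nu)=0$. Otherwise, since $b_i\le l-2$,
\[
o(\nu)\le(|\gamma|-1)+(a-|\gamma|-l+1)=a-l .
\]
In both cases $o(\nu,\mu')\le o(\mu)-1\le t-1$, so $F[\nu,\mu']=0$ by induction. Therefore $F[\mu]=0$.
\end{proof}

\begin{proposition}
\label{prop:injective}
Let $\omega_0=o(\rho_1,\dots,\rho_n)$. If $L+3\omega_0+1\le n/k$, then $\tau_l$ is injective on $\Delta^mI_{n,L}$.
\end{proposition}

\begin{proof}
Let $F=\Delta^m\sum_\lambda c_\lambda P_\lambda$ be nonzero, and choose $\lambda$ maximal in dominance order with $c_\lambda\ne0$. Let $\mu$ be the exponent of the leading monomial of $\Delta^mP_\lambda$, arranged in increasing order. By triangularity, $F[\mu]\ne0$. Admissibility gives
\[
\mu_i=\rho_i+\epsilon_i,\qquad 0\le\epsilon_i\le\epsilon_{i+k},\qquad \textstyle\sum_i\epsilon_i=L.
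\]
We check the hypotheses of Lemma~\ref{lem:straighten} for $t=o(\mu)$.

Suppose first that $L>0$. Let $i_0$ be the least index with $\epsilon_{i_0}>0$, and let $g$ be the number of indices $i_0,i_0+k,i_0+2k,\dots$ that are at most $n$. Then $i_0>n-kg$, and $\epsilon_i\ge1$ at each of these $g$ indices. At most $\omega_0$ of them have $\rho_i\ge l$, and at most one has $\rho_i=l-1$. Each of the others contributes at most $\epsilon_i-1$ to $o(\mu)$, while any index contributes at most $(\rho_i-l+1)_++\epsilon_i$. Hence
\[
t\le \omega_0+L-(g-1-\omega_0)\le n/k-\omega_0-g .
\]
If $L=0$, then $t=\omega_0$, and the same bound holds with $g=1$.

In both cases $kt\le n-kg$, so $\epsilon_i=0$ for $i\le kt$. Also $kt\le n-k(\omega_0+1)$ and $\rho_n\le l-1+\omega_0$. So if $t\ge1$, then
\[
\rho_{kt}\le\rho_n-r(\omega_0+1)\le l-2 .
\]
Lemma~\ref{lem:straighten} now shows that $\tau_lF\ne0$.
\end{proof}

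\begin{proof}[Proof of Theorem~\ref{thm:orbital}]
By Theorem~\ref{thm:particle}(a), the matrix $\bP_{n,L}$ has rank $a_n(L)$, and its column space is $\Delta^mI_{n,L}$. Since $\omega_0\le\omega$, Proposition~\ref{prop:injective} shows that deleting the rows with some $\mu_i\ge l$ is injective on the column space.

For the row space we use Lemma~\ref{lem:cluster}(d). Replacing each exponent $j$ by $\rho_N-j$ preserves $\Phi$ up to sign and exchanges $\rho_i$ with $\rho_{N+1-i}$. It carries the row space of $\bP_{n,L}$ to the column space of $\bP_{N-n,L}$, which lies in $\Delta^mI_{N-n,L}$. The condition $\nu_j\ge l$ becomes truncation at $l'=\rho_N-l+1$, and the overflow of $(\rho_1,\dots,\rho_{N-n})$ with respect to $l'$ is $\sum_{i>n}(l-\rho_i)_+\le\omega$. By Proposition~\ref{prop:injective} again, deleting the columns with some $\nu_j<l$ is injective on the row space.

A tensor keeps its rank when we apply maps that are injective on its row and column spaces. So $\rank\bO_{n,L,l}=\rank\bP_{n,L}=a_n(L)$.
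\end{proof}

\section{Exact counting for the bosonic Read--Rezayi states}
\label{sec:exact}

In this section $r=2$ and $m=0$. To a symmetric polynomial $F$ in $n$ variables we attach the form
\[
\widetilde F(u)=\sum_{\mu\in\ZZ_{\ge0}^n}F[\mu]\,u_{\mu_1}\cdots u_{\mu_n}
\]
in the variables $u=(u_0,u_1,\dots)$. This correspondence is injective, and $\tau_l$ corresponds to restriction to the subspace
\[
A=\{u\mid u_j=0\text{ for }j\ge l\}.
\]
Let $B=\{u\mid u_j=0\text{ for }j<l\}$, and let $H_M(u)=(u_{i+j})_{0\le i,j<M}$ be the Hankel matrix.

The form attached to $\Delta(z_1,\dots,z_M)^2$ is $M!\det H_M(u)$. Hence $\det H_M(u)^k$ is attached to a nonzero multiple of the symmetrization of a product of $k$ such squares in disjoint sets of variables. This symmetrization has degree $|\lambda^{kM}|$ and vanishes when $k+1$ variables coincide. By Theorem~\ref{thm:FJMM}, we recover the formula of~\cite{CGT} in the form
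\[
\widetilde\Psi_{kM}=\text{const}\cdot\det H_M(u)^k,\qquad \text{const}\ne0 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Consider the following spaces of polynomial functions of $a\in A$:
\begin{align*}
W_M&=\operatorname{span}\{\det H_M(a+b)^k\mid b\in B\},\\
W'_M&=\operatorname{span}\{\det H_M(a+b)^k\mid b\text{ arbitrary}\},\\
W&=\operatorname{span}\{\det(1+H_l(a)Y)^k\mid Y\text{ an $l\times l$ matrix}\}.
\end{align*}
The first two are bigraded by the number of factors $a_j$ and by the sum of their indices. The bigraded pieces of $W_M$ correspond to the column spaces of the matrices $\bO_{n,L,l}$, and those of $W'_M$ to the spaces $\tau_l(U^{kM,0}_L)$. The latter lie in $\tau_l(I_{n,L})$, and they equal it for large $M$ by Theorem~\ref{thm:particle}(a). Since $W_M\subseteq W'_M$, it is enough to prove that $W'_{M'}\subseteq W\subseteq W_M$ for all $M'\ge l$.

For $a\in A$, the matrix $H_{M'}(a)$ is supported in its upper left $l\times l$ block. If $H_{M'}(b)$ is invertible and $Y$ is the upper left $l\times l$ block of its inverse, then
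\begin{equation}
\label{eq:block}
\det H_{M'}(a+b)=\det H_{M'}(b)\cdot\det(1+H_l(a)Y).
\end{equation}
Such $b$ are dense, so $W'_{M'}\subseteq W$.

Next take $b$ with $b_j=0$ for $j<M-1$ and $b_{M-1}\ne0$. Then $b\in B$, because $l\le M-1$. The inverse of $H_M(b)$ is $H_M(g)$, where $g_j=0$ for $j\ge M$ and
\[
g_{M-1}+g_{M-2}t+\dots+g_0t^{M-1}\equiv(b_{M-1}+b_Mt+\cdots)^{-1}\pmod{t^M}.
\]
Every $(g_0,\dots,g_{M-1})$ with $g_{M-1}\ne0$ occurs in this way. By~\eqref{eq:block} and continuity, $W_M$ contains the function $\det(1+H_l(a)H_l(g))^k$ for every $g\in A$.

Let $\varphi(X)$ be the vector of all ordered products of $k$ minors of an $l\times l$ matrix $X$, including the empty minor $1$. By the Cauchy--Binet formula,
\[
\det(1+XY)^k=\varphi(X)\cdot\varphi(Y^{T}),
\]
with the standard bilinear dot product. Let $Z$ be the span of the vectors $\varphi(H_l(a))$ for $a\in A$. Every element of $W$ has the form $a\mapsto\xi(\varphi(H_l(a)))$ for a linear functional $\xi$ on $Z$. The standard Hermitian form is positive definite on $Z$, so $\xi$ is a combination of Hermitian inner products with vectors $\varphi(H_l(g))$, $g\in A$. These inner products are the functions $\det(1+H_l(a)H_l(\bar g))^k$, which lie in $W_M$. Thus $W\subseteq W_M$.
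\end{proof}

\begin{remark}
\label{rmk:formula}
The dimensions in Theorem~\ref{thm:exact} are known. The graded dual of $\bigoplus_nI_n$ is the principal subspace of the level $k$ vacuum module of $\widehat{\mathfrak{sl}}_2$~\cite{FS}, and the dual of $\bigoplus_n\tau_l(I_n)$ is its subspace generated by the first $l$ modes. This subspace is the fusion product of $l$ copies of the irreducible representation of $\mathfrak{sl}_2$ of dimension $k+1$. Its character~\cite{FF} gives
\[
\sum_{L}\rank\bO_{n,L,l}\;q^{|\lambda^n|+L}
=\sum_{\substack{l=n_0\ge n_1\ge\dots\ge n_k\ge0\\ n_1+\dots+n_k=n}}\ \prod_{i=1}^kq^{\,n_i(n_i-1)}\begin{bmatrix}n_{i-1}\\ n_i\end{bmatrix}_q
\qquad(l\le M-1).
\]
For $k=1$, the rank is the number of partitions of $L$ in an $n\times(l-n)$ box. This is a count of the kind predicted in~\cite{HCRB}. Taking $l=2n-1$ and $M\ge2n$, we have $\omega=0$ and $\rank\bO_{n,n,l}=a_n(n)-1$. So the bound $L\le n-1$ given by Theorem~\ref{thm:orbital} is optimal in this case.
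\end{remark}

\end{document}
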